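\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Convergence of Arbitrary Order for the\\ Local Maximum-Entropy Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Local Maximum-Entropy (LME) shape functions are non-negative and reproduce only affine functions, and the known error estimates for them are of first order. We prove that the spaces spanned by these same functions approximate to arbitrarily high order on scattered nodes. For node spacing $h$ and locality parameter $\beta=\gamma/h^2$, the error in $W^{k,p}$ for a function of class $W^{m,p}$ is the optimal one, $O(h^{m-k})$, plus a term that is exponentially small in $\gamma^{-1/2}$. It therefore suffices to widen the shape functions by a factor of order $\log(1/h)$. The result holds on any Lipschitz domain if the nodes fill a thin collar around it. On simple convex polytopes it holds in $W^{1,p}$ up to the boundary, without exterior nodes and with exact homogeneous Dirichlet conditions, provided that the nodes not on a facet stay one width away from it. Analytic functions are then approximated with error $\exp(-c/\sqrt h)$. Lower bounds show that neither the logarithmic widening nor the condition at the boundary can be omitted.
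\end{abstract}

\section{Introduction}

The {\sl Local Maximum-Entropy} (LME) scheme of Arroyo and Ortiz \cite{AO} attaches one shape function $w_a$ to each node $x_a$ of a scattered point set $P$. These functions are smooth and non-negative, they reproduce affine functions, and those of interior nodes vanish on the boundary of the convex hull of $P$. Their width is governed by a parameter $\beta=\gamma/h^2$, where $h$ is the node spacing. Let $X$ denote their span. For a coercive linear problem, the error of the Galerkin solution in $X$ is comparable to the distance from the exact solution to $X$. Our aim is to determine how small this distance is.

Bompadre, Schmidt and Ortiz \cite{BSO} proved that, for fixed $\gamma$, the nodal approximation $\sum_a u(x_a)w_a$ converges with order one in $W^{1,p}$ away from the boundary. They also obtained density results on polyhedra away from the edges. In their framework the order of convergence comes from the order of consistency. Non-negative functions cannot satisfy the second-order condition $\sum_a w_a(x)|x-x_a|^2=0$ between the nodes, and higher order has accordingly been sought by changing the scheme. Relaxed quadratic constraints are used in \cite{CAO,RMA}, and arbitrary order is reached in \cite{BPCO} by giving up positivity (cf.\ \cite{GA} for a recent account). Yet computations with the original scheme are markedly more accurate than linear finite elements, and succeed even for thin shells \cite{AO,MRA}. We know of no estimate of higher order for that scheme.

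We show that the original LME spaces have every order of approximation. The coefficients that achieve this are not the nodal values, but a Galerkin method does not need to know them. In Section~\ref{sec:prol} we recall that, after a change of variables, the elements of $X$ are quotients of sums of Gaussians. In Section~\ref{sec:gauss} we prove a general approximation theorem for Gaussians whose centers are confined to a convex set. The estimate holds on the whole space, with a weight. This is what the boundary analysis requires, since the change of variables sends the boundary to infinity.

In Section~\ref{sec:int} we consider a Lipschitz domain $\Omega$, not necessarily convex, with nodes that also fill a collar of width $h/\gamma$. Theorem~\ref{thm:int} states that, for $m\ge2$ and $0\le k\le m$,
\[
 \inf_{v\in X}\|u-v\|_{W^{k,p}(\Omega)}\le Ch^{m-k}\|u\|_{W^{m,p}(\Omega)}+Ce^{-c/\sqrt\gamma}\,h^{2-k}\|u\|_{W^{2,p}(\Omega)} .
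\]
Thus the constant in the first-order term is exponentially small in $\gamma^{-1/2}$. If $\gamma$ is a small multiple of $\log^{-2}(1/h)$, the error is $O(h^{m-k})$. This is the best rate possible on $W^{m,p}$ for any spaces of dimension $O(h^{-d})$.

In Section~\ref{sec:bdry} we take $\Omega$ to be the convex hull of the nodes and assume it to be a simple polytope, e.~g., any convex polygon, box or simplex. Theorem~\ref{thm:bdry} gives the rate $h^{m-1}$ in $W^{1,p}(\Omega)$ for every $m$ and every $p<\infty$, with corners and edges included and with exact homogeneous Dirichlet conditions. The nodes are required to leave a gap next to each facet, equal to the width of the shape functions. In Section~\ref{sec:lower} we show that the exponent $\gamma^{-1/2}$ in this theorem is sharp, and that the theorem is false without the gap.

That Gaussians can compensate for the lack of polynomial reproduction by being wide is the idea of the {\sl approximate approximations} of Maz'ya and Schmidt \cite{MS,LMS}. Sobolev rates for Gaussians with centers on grids, or on special infinite sequences, are proved in \cite{HR,HMNW,Hamm}, and exponential rates on scattered points for native-space functions in \cite{MN}. These results concern plain sums of Gaussians and cover neither the LME spaces nor their behavior at the boundary. We borrow the zero estimate of Madych and Nelson \cite{MN} and the use of band-limited intermediaries from Narcowich and Ward \cite{NW}. Our duality argument is modeled on M\"untz's theorem \cite{BE}, and our decomposition over faces on blending interpolation \cite{Gordon}.

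\section{Prolegomena}\label{sec:prol}

We write $B(x,R)$ and $\bar B(x,R)$ for open and closed real balls. Points of $\C^n$ are written $z=y+i\eta$, and we set $z\cdot z'=\sum_jz_jz_j'$, $z^2=z\cdot z$ and $S_r=\{z\colon|\eta|\le r\}$. As in \cite{BSO}, a point set has {\sl $h$-density bounded by $\tau$} if no closed ball of radius $h$ contains more than $\tau$ of its points. We call it {\sl $h$-fine on a set $A$} if every point of $A$ lies within distance $h$ of it.

Let $P=\{x_a\}\subset\R^d$ be finite, and suppose that the interior $\conv(P)$ of its convex hull is not empty. For $x\in\conv(P)$, the LME shape functions are the positive numbers
\[
 w_a(x)\ \propto\ \exp\big(-\beta|x-x_a|^2+\lambda^*(x)\cdot(x-x_a)\big),\qquad \sum_aw_a(x)=1,
\]
where $\lambda^*(x)$ is the unique vector for which $\sum_aw_a(x)x_a=x$ \cite{AO}. We set
\[
 X=\operatorname{span}\{w_a\},\qquad \beta=\gamma/h^2,\qquad \sigma=(2\beta)^{-1/2},\qquad L=\sigma/h=(2\gamma)^{-1/2}.
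\]
We call $\sigma$ the {\sl width}. Theorems about LME are stated in the original units. Unless otherwise noted, {\sl proofs are written in units in which $\sigma=1$}. The spacing is then $1/L$, and the letter $h$ keeps its original value.

For a point set $Q$, let
\[
 g_t(z)=e^{-(z-t)^2/2},\qquad Z_Q=\sum_{t\in Q}g_t,\qquad M_Q=\frac1{Z_Q}\sum_{t\in Q}t\,g_t .
\]
We abbreviate $g_a=g_{x_a}$, $Z=Z_P$ and $M=M_P$. The substitution $y=x-\lambda^*(x)$ shows that $M$ is a bijection of $\R^d$ onto $\conv(P)$ and that, with $x=M(y)$,
\begin{equation}\label{eq:w}
 w_a(x)=\frac{g_a(y)}{Z(y)},\qquad DM(y)=J:=\sum_aw_a(x)\,(x_a-x)\otimes(x_a-x)>0 .
\end{equation}
Hence $v\in X$ if and only if $v\circ M=V/Z$ with $V\in\operatorname{span}\{g_a\}$. To approximate $u$ we must therefore approximate $Z\,u(M)$ by Gaussians. We allow complex coefficients in $V$, since taking their real parts does not increase the error at real points.

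The next lemma continues $M_Q$ to a complex strip.

\begin{lemma}\label{lem:strip}
Suppose that $\sum_{t\in Q}g_t(y)|t-x_0|\le A_0Z_Q(y)$ for some $y,x_0\in\R^d$. Then, for $|\eta|\le1/(2A_0)$,
\[
 |Z_Q(y+i\eta)|\ge\tfrac12Z_Q(y),\qquad |M_Q(y+i\eta)-x_0|\le2A_0 .
\]
\end{lemma}
\begin{proof}
We have $g_t(y+i\eta)=e^{|\eta|^2/2-i\eta\cdot(y-x_0)}g_t(y)e^{i\eta\cdot(t-x_0)}$. The first factor does not depend on $t$ and has modulus at least one. Moreover, $\sum_tg_t(y)|e^{i\eta\cdot(t-x_0)}-1|\le Z_Q(y)/2$. Both assertions follow.
\end{proof}

We shall also compare nested point sets $Q'\subset Q$. Since $Z_{Q'}(M_Q-M_{Q'})=\sum_{t\in Q\setminus Q'}g_t\,(t-M_Q)$, we have
\begin{equation}\label{eq:diff}
 Z_Q\,u(M_Q)-Z_{Q'}\,u(M_{Q'})=\sum_{t\in Q\setminus Q'}g_t\,\big[u(M_Q)+\overline{\nabla u}\cdot(t-M_Q)\big],
\end{equation}
where $\overline{\nabla u}$ is the mean of $\nabla u$ over the segment from $M_{Q'}$ to $M_Q$. If $Q'$ is empty, the terms involving $Q'$ or $\overline{\nabla u}$ are to be omitted.

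Finally, we fix a function $\psi$ on $\R^d$ whose Fourier transform is smooth, even, non-negative, supported in $B(0,1)$ and equal to one near the origin. We set $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$ and recall the standard estimates
\begin{equation}\label{eq:psi}
 |\psi(y+i\eta)|\le\frac{Ce^{|\eta|}}{(1+|y|)^{d+1}},\qquad
 \|D^k(u-\psi_\delta*u)\|_{L^p}\le C\delta^{m-k}\|D^mu\|_{L^p},\quad 0\le k\le m .
\end{equation}

\section{Approximation by Gaussians with Centers in a Convex Set}\label{sec:gauss}

We begin with a form of the zero estimate of \cite{MN}, and include its proof for completeness.

\begin{lemma}\label{lem:zeros}
There are $b\in(0,1]$ and $C$, depending only on $n$, with the following property. Let $H$ be holomorphic with $|H|\le1$ on $\{\zeta\in\C^n\colon|\zeta|<R\}$, and suppose that every closed real ball of radius $\delta$ in $B(0,R)$ contains a zero of $H$. Then $|H(\zeta)|\le Ce^{-bR/\delta}$ for $|\zeta|\le bR$.
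\end{lemma}
\begin{proof}
Let $\Pi$ be a polynomial of degree at most $k$, $k\ge1$, and let $Y\subset\bar B(0,1)$ be $\delta'$-fine on $\bar B(0,1/2)$. We claim that there are $c_1\le1/4$ and $C_1\ge1$ such that
\begin{equation}\label{eq:remez}
 \max_{\zeta\in\C^n,\,|\zeta|\le1}|\Pi(\zeta)|\le C_1^k\sup_Y|\Pi|\qquad\text{if }k\delta'\le c_1 .
\end{equation}
Put $\tilde\Pi=(1-|x|^2)^{10k}\Pi$, and let $A$ be the maximum of $|\tilde\Pi|$ on $\bar B(0,1)$. By Chebyshev's growth bound on lines through the origin, the maximum of $|\Pi|$ on $\bar B(0,1)$ is at most $8^k$ times that on $\bar B(0,1/4)$. As $8(3/4)^{10}<(15/16)^{10}$, the value $A$ is attained in $\bar B(0,1/2)$. Bernstein's inequality gives $|\nabla\tilde\Pi|\le CkA$ on $\bar B(0,3/4)$, so that $A\le2\sup_Y|\Pi|$ if $c_1$ is small. Hence $|\Pi|\le2^{k+1}\sup_Y|\Pi|$ on $\bar B(0,1/4)$. The Bernstein--Walsh inequality, applied in each variable on a cube inside this ball, yields \eqref{eq:remez}.

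Now let $R=1$, $q=1/(eC_1)$ and $k=\lfloor c_1q/\delta\rfloor$. We may assume $k\ge1$. The Taylor polynomial $\Pi$ of $H$ of degree $k$ satisfies $|H-\Pi|\le2q^{k+1}$ for $|\zeta|\le q$. Applying \eqref{eq:remez} to $\Pi(q\,\cdot)$ and the rescaled zeros of $H$, we obtain $|H|\le2q^{k+1}(1+C_1^k)\le4e^{-k}$ for $|\zeta|\le q$.
\end{proof}

For the rest of this section we fix $\theta,\kappa,r\in(0,1]$ and $\mu\ge0$. Constants depend only on these numbers and on $n$, and $L$ exceeds such a constant. We consider a compact convex set $K\subset\R^n$ and a finite set $Q\subset K$ such that:
\begin{itemize}
\item[i)] For every $t\in K$, the set $K\cap\bar B(t,L)$ contains a ball of radius $\theta L$.
\item[ii)] Every closed ball of radius $1/L$ contained in $K$ meets $Q$.
\end{itemize}
Let $\rho=\dist(\cdot,K)$, and let $\mathcal B$ be the Banach space of continuous functions on $S_{r/2}$ with finite norm
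\[
 \|f\|=\sup_{z\in S_{r/2}}|f(z)|\,e^{\rho(y)^2/2-\kappa\rho(y)} .
\]
If $t,\xi\in\R^n$ and $\rho(t)\le\kappa$, then $|y-t|^2/2\ge\rho(y)^2/2-\kappa\rho(y)$, and therefore
\begin{equation}\label{eq:gnorm}
 \|g_{t+i\xi}\|\le e^{(|\xi|+1/2)^2/2}\le e^{1+|\xi|^2}.
\end{equation}
The map $\zeta\mapsto g_\zeta$ is thus locally bounded and pointwise holomorphic on the tube $\{\rho(\operatorname{Re}\zeta)<\kappa\}$. By Cauchy's estimates it is holomorphic there as a map into $\mathcal B$.

The following lemma treats the modulated Gaussians $g_{t,\xi}(z)=g_t(z)e^{i\xi\cdot(z-t)}$. The essential point is that $t$ may lie on the boundary of $K$.

\begin{lemma}\label{lem:atom}
There is $c_*>0$ with the following property. If $\Lambda$ is a linear functional on $\mathcal B$ of norm at most one and $\Lambda g_t=0$ for all $t\in Q$, then
\[
 |\Lambda g_{t,\xi}|\le e^{1-c_*L}\qquad\text{for all }t\in K,\ |\xi|\le c_*L .
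\]
\end{lemma}
\begin{proof}
Let $b_1=b\theta/2$, $\eps=b_1^2/64$ and $R=\eps L$, and fix $t\in K$. By i) and convexity, $K\cap\bar B(t,R)$ contains a ball of radius $\theta R$. Inside it we choose a ball $B(t_1,\theta R/2)$ with $D=|t-t_1|\in[\theta R/2,R]$. The function $H(\zeta)=\Lambda g_\zeta$ is holomorphic and vanishes on $Q$. By \eqref{eq:gnorm}, ii) and Lemma~\ref{lem:zeros},
\begin{equation}\label{eq:Hsmall}
 |H(\zeta)|\le Ce^{R^2-b_1RL}\le e^{-b_1RL/2}\qquad\text{for }|\zeta-t_1|\le b_1R .
\end{equation}

We next carry this bound from $t_1$ to $t$. Let $\omega=(t-t_1)/D$ and $|\xi|\le b_1R/2$. For $s=s_1+is_2$ in the strip $-D\le s_1\le\kappa/2$, define
\[
 \Psi(s)=e^{s^2}\Lambda\big(g_{t+s\omega}\,e^{i\xi\cdot(\,\cdot\,-t)}\big)=e^{s^2+is\,\xi\cdot\omega-|\xi|^2/2}H(t+s\omega+i\xi).
\]
By \eqref{eq:gnorm}, the first expression gives $|\Psi(s)|\le e^{1+|\xi|+s_1^2}$. Let $l(s_1)=(\kappa/2-D)s_1+\kappa D/2$ be the chord of $s_1^2$ over $[-D,\kappa/2]$. Then
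\[
 U(s)=\log|\Psi(s)|-1-|\xi|-l(s_1)
\]
is subharmonic and non-positive in the strip. On the segment $s_1=-D$, $|s_2|\le b_1R/2$, the second expression gives $|\Psi|\le e^{D^2}|H|$. Hence $U\le-b_1RL/2$ there, by \eqref{eq:Hsmall}.

The strip has width $W=D+\kappa/2\in[\theta R/2,2R]$. The harmonic measure of this segment at $s=0$ is
\[
 \int_{|s_2|\le b_1R/2}\frac{\sin(\pi D/W)\,ds_2}{2W\big(\cosh(\pi s_2/W)-\cos(\pi D/W)\big)}\ \ge\ b_1R\,\frac{\kappa}{8W^2}\ \ge\ \frac{b_1\kappa}{32R},
\]
because $\sin(\pi D/W)\ge\kappa/W$ and $|s_2|/W\le1/2$. The two-constants theorem gives $U(0)\le-\eps\kappa L$. Since $l(0)\le\eps\kappa L/2$, we conclude that
\[
 \log|\Lambda g_{t,\xi}|=\log|\Psi(0)|\le1+|\xi|-\eps\kappa L/2 .
\]
The lemma follows with $c_*=b_1\eps\kappa/4$.
\end{proof}

We can now prove the general result on which both applications rest.

\begin{theorem}[Weighted approximation by Gaussians]\label{thm:gauss}
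Assume i) and ii). Let $f$ be holomorphic near $S_r$, with $|f(z)|\le e^{-\rho(y)^2/2+\mu\rho(y)}$ on $S_r$. Then there is $V\in\operatorname{span}\{g_t\colon t\in Q\}$ such that, on $S_{r/2}$,
\[
 |f(z)-V(z)|\le C(\diam K)^ne^{-cL}e^{\kappa\rho(y)}\big(e^{-\rho(y)^2/2}+|f(z)|\big).
\]
\end{theorem}
\begin{proof}
Let $\phi(z)=\pi^{-n/2}e^{-z^2}$, so that $\int_{\R^n}\phi(z-q)\,dq=1$ for all $z\in\C^n$. Choose $\eps\in(0,1]$ with $\mu\eps\le rc_*/8$, and put
\[
 \chi(z)=\int_{\{\rho\le\eps L\}}\phi(z-q)\,dq .
\]
On $S_r$ the function $1-\chi$ is bounded, and it is at most $Ce^{-(\eps L)^2/8}$ in modulus where $\rho(y)\le\eps L/2$. Hence $|(1-\chi)f|\le Ce^{-cL}e^{\kappa\rho}|f|$. By the Hahn--Banach theorem, it remains to show that
\begin{equation}\label{eq:dual}
 |\Lambda(\chi f)|\le C(\diam K)^ne^{-cL}
\end{equation}
for every $\Lambda$ as in Lemma~\ref{lem:atom}.

Fix $q$ with $\rho(q)\le\eps L$, and let $t$ be the point of $K$ nearest to $q$. For $t'\in K$ we have $(q-t)\cdot(t-t')\ge0$, whence
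\[
 |y-t'|^2-|y-t|^2\ge|t-t'|^2+2(y-q)\cdot(t-t')\ge-|y-q|^2 .
\]
Thus $|y-t|^2-\rho(y)^2\le|y-q|^2$. Since also $\rho(y)\le\eps L+|y-q|$, the function $f_q=f\,\phi(\cdot-q)/g_t$ satisfies
\[
 |f_q(z)|\le Ce^{\mu\eps L}e^{-|y-q|^2/4}\qquad\text{on }S_r .
\]
A shift of the contour gives $|\hat f_q(\xi)|\le Ce^{\mu\eps L-r|\xi|}$. As $\|g_{t,\xi}\|\le Ce^{r|\xi|/2}$, the inversion formula
\[
 f\,\phi(\cdot-q)=(2\pi)^{-n}\int\hat f_q(\xi)\,e^{i\xi\cdot t}\,g_{t,\xi}\,d\xi
\]
converges in $\mathcal B$. We apply Lemma~\ref{lem:atom} for $|\xi|\le c_*L$ and the norm bound otherwise, and obtain
\[
 |\Lambda(f\,\phi(\cdot-q))|\le Ce^{\mu\eps L}\big(e^{-c_*L}+e^{-rc_*L/4}\big)\le Ce^{-rc_*L/8}.
\]
The map $q\mapsto f\,\phi(\cdot-q)$ is continuous into $\mathcal B$. By i), the set $\{\rho\le\eps L\}$ has measure at most $C(\diam K)^n$. Integration over $q$ proves \eqref{eq:dual}.
\end{proof}

\section{The LME Scheme: Interior Estimates}\label{sec:int}

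In this section $\Omega$ is a bounded Lipschitz domain. The finite set $P$ has $h$-density bounded by $\tau$ and is $h$-fine on $\{x\colon\dist(x,\Omega)\le h/\gamma\}$. We assume $\gamma\le\gamma_0(d,\tau)$, so that $L$ is large.

In scaled units, let $\Omega_R=\{y\colon\dist(y,\Omega)\le R\}$. The hypothesis says that $P$ is $1/L$-fine on $\Omega_{2L}$. It is convenient to introduce an auxiliary set $\tilde P$, obtained by adding to $P$ a maximal $1/L$-separated subset of $\R^d\setminus\Omega_{2L}$. We write $\tilde Z=Z_{\tilde P}$ and $\tilde M=M_{\tilde P}$.

\begin{lemma}\label{lem:int}
There are $r,c,C_0>0$, depending only on $d$ and $\tau$, such that
\[
 |\tilde Z(z)|\ge cL^d,\qquad|\tilde M(z)-y|\le C_0\qquad\text{on }S_r,
\]
and the same holds for $Z$ and $M$ if $y\in\Omega_L$. Moreover, $\Omega\subset\conv(P)$. On $\Omega$ we have $|M^{-1}(x)-x|\le C_0$ and $|D^kM^{-1}|\le C(d,\tau,k)$ for $k\ge1$.
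\end{lemma}
\begin{proof}
Every unit ball contains between $cL^d$ and $CL^d$ points of $\tilde P$. The same is true of $P$ for unit balls in $\Omega_{2L}$. The first assertions therefore follow from Lemma~\ref{lem:strip} with $x_0=y$.

For $x\in\Omega$, the map $y\mapsto x+y-M(y)$ sends $\bar B(x,C_0)$ into itself. By Brouwer's theorem, $x=M(y)$ for some $y$ in this ball. For every unit vector $\omega$, the nodes in each of the balls $B(y\pm2\omega,1)$ carry a total weight at least $c$, so that $\omega\cdot J\omega\ge c$. The derivatives of $M$ near $y$ are bounded by Cauchy's estimates. The bounds for $M^{-1}$ now follow from \eqref{eq:w}.
\end{proof}

\begin{theorem}[Interior error bound]\label{thm:int}
There are $c,\gamma_0>0$, depending only on $d$ and $\tau$, with the following property. Let $h\le1$, $\gamma\le\gamma_0$, and let $\Omega$ and $P$ be as above. Then, for $m\ge2$, $1\le p\le\infty$ and $u\in W^{m,p}(\Omega)$, there is $v\in X$ such that
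\[
 \|u-v\|_{W^{k,p}(\Omega)}\le Ch^{m-k}\|u\|_{W^{m,p}(\Omega)}+Ce^{-c/\sqrt\gamma}\,h^{2-k}\|u\|_{W^{2,p}(\Omega)},\qquad0\le k\le m,
\]
where $C$ depends only on $\Omega$, $\tau$ and $m$.
\end{theorem}
\begin{proof}
Extend $u$ to $\R^d$ by Stein's operator \cite{Stein}, which is bounded on all $W^{j,p}$ simultaneously. Let $u_h=\psi_{h/\eps}*u$, where $\eps=\eps(d,\tau)$ is chosen below. By \eqref{eq:psi}, $u-u_h$ is bounded by the first term on the right. It remains to approximate $u_h$, and we pass to scaled units, assuming $\eps L\ge1$.

Let $\mathcal A=|D^2u|*(1+|\cdot|)^{-d-1}$. Then
\begin{equation}\label{eq:A}
 \|\mathcal A\|_{L^p}\le C\|D^2u\|_{L^p},\qquad\mathcal A(y')\le(1+|y-y'|)^{d+1}\mathcal A(y),
\end{equation}
and \eqref{eq:psi} gives $|D^2u_h(z)|\le CL^de^{\eps C_0L}\mathcal A(y)$ on $S_{C_0}$. Define
\[
 f=Z\,u_h(M)-\sum_{t\in P}u_h(t)g_t,\qquad\tilde f=\tilde Z\,u_h(\tilde M)-\sum_{t\in\tilde P}u_h(t)g_t .
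\]
Neither function changes if an affine function is subtracted from $u_h$. To estimate them at $z\in S_r$, we subtract the first-order Taylor polynomial of $u_h$ at $y$. The remainder and its gradient are bounded at $\zeta\in S_{C_0}$ by $CL^de^{\eps C_0L}\mathcal A(y)(1+|\zeta-y|)^{d+3}$. Put $E=L^{2d}e^{\eps C_0L}$. Lemma~\ref{lem:int} and \eqref{eq:diff} then give, on $S_r$,
\begin{equation}\label{eq:ftilde}
 |\tilde f(z)|\le CE\mathcal A(y),\qquad\quad|f(z)-\tilde f(z)|\le CE\mathcal A(y)e^{-L^2/4}\quad\text{if }y\in\Omega_L .
\end{equation}
In the second bound we have used that $\tilde P\setminus P$ is at distance at least $L$ from $\Omega_L$.

We localize by means of the entire functions $\phi_j(z)=\pi^{-d/2}\int_{j+[0,1)^d}e^{-(z-q)^2}dq$, $j\in\mathbb Z^d$, whose sum is one. By \eqref{eq:A} and \eqref{eq:ftilde},
\[
 |\phi_j\tilde f(z)|\le CE\mathcal A(j)e^{-|y-j|^2/2}\qquad\text{on }S_r .
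\]
For $j\in\Omega_L$ we apply Theorem~\ref{thm:gauss} with $K=\bar B(j,L)$, $Q=P\cap K$, $\theta=1/2$, $\kappa=1$ and $\mu=0$. We obtain $V_j\in\operatorname{span}\{g_a\}$ such that, on $S_{r/2}$,
\[
 |\phi_j\tilde f-V_j|\le CL^de^{-c_0L}E\mathcal A(j)\,e^{-\rho_j^2/2+\rho_j},\qquad\rho_j=(|y-j|-L)_+ ,
\]
where $c_0$ depends only on $d$ and $r$. By \eqref{eq:A}, the sum of these errors is at most $CL^{3d+1}e^{-c_0L}E\mathcal A(y)$. If $y\in\Omega_{L/2}$, the terms $\phi_j\tilde f$ with $j\notin\Omega_L$ add up to at most $CE\mathcal A(y)e^{-L^2/16}$ in modulus.

We now fix $\eps=c_0/(2C_0)$ and set $V=\sum_{j\in\Omega_L}V_j+\sum_au_h(x_a)g_a$. Collecting the estimates and dividing by $Z$, we find
\[
 |u_h(M(z))-V(z)/Z(z)|\le Ce^{-c_0L/4}\mathcal A(y),\qquad z\in S_{r/2},\ y\in\Omega_{L/2}.
\]
Let $v=(V/Z)\circ M^{-1}$. Cauchy's estimates, Lemma~\ref{lem:int} and \eqref{eq:A} give $|D^k(u_h-v)|\le Ce^{-c_0L/4}\mathcal A$ on $\Omega$. In the original units,
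\[
 \|D^k(u_h-v)\|_{L^p(\Omega)}\le Ce^{-c_0L/4}\sigma^{2-k}\|D^2u\|_{L^p(\R^d)}.
\]
Since $\sigma^{2-k}\le L^2h^{2-k}$, the theorem follows.
\end{proof}

In particular, the error is $O(h^{m-k})$ whenever $\gamma^{-1/2}\ge c^{-1}(m-2)\log(1/h)$. Taking $k=2$, we see that the scheme converges in $H^2(\Omega)$ as soon as $h\to0$ and $\gamma\to0$, although it does not reproduce quadratic polynomials.

\section{The LME Scheme: Estimates up to the Boundary}\label{sec:bdry}

We now dispense with exterior nodes. Let $\Omega=\{\ell_i>0,\ 1\le i\le N\}$ be a bounded convex polytope, where $\ell_i$ is affine with unit gradient $n_i$, and $F_i=\bar\Omega\cap\{\ell_i=0\}$ are the facets. For $I\subset\{1,\dots,N\}$ put $F_I=\bar\Omega\cap\bigcap_{i\in I}F_i$. We assume that $\Omega$ is {\sl simple}, i.~e., that each vertex lies on exactly $d$ facets. Then each non-empty face is $F_I$ for exactly one $I$, and the corresponding normals are linearly independent.

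\begin{definition}[Adapted point set]\label{def:adapted}
The {\sl core} of the face $F_I$ is
\[
 K_I=\{x\in F_I\colon\ell_i(x)\ge\sigma\text{ for all }i\notin I\}.
\]
A point set $P$ is {\sl adapted} to $\Omega$ if it lies in the union of the cores, has $h$-density bounded by $\tau$, and $P\cap K_I$ is $h$-fine on $K_I$ for every $I$.
\end{definition}

For instance, we may take any maximal $h$-separated subset of each core. This is a gap condition of the kind used in \cite{BSO}, but imposed on every face and with the gap $\sigma$ in place of a multiple of $h$.

Throughout this section $P$ is adapted, $1\le p<\infty$, and $h\le\gamma\le\gamma_0$. Constants, including $\gamma_0$, depend on $\Omega$, $\tau$ and $p$ only, unless otherwise indicated. Thus $L$ is large, $\sigma\le\sqrt{\gamma_0}$ is small, and $L\sigma\le1/2$. The vertices are nodes, so that $\conv(P)=\Omega$. We set $\kappa=1/(8dp)$ and write $a\lesssim b$ for $a\le h^{-C}b$. In scaled units, $L$, $\diam\Omega$ and $\#P$ are all $\lesssim1$.

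We record two geometric facts, in scaled units.
\begin{itemize}
\item[(G1)] Every point of $F_I$ is within a distance $\mu=\mu(\Omega)$ of $K_I$. If $\dim F_I\ge1$, then $K_I$ and $P\cap K_I$ satisfy i) and ii) of Section~\ref{sec:gauss} in the affine hull of $F_I$, with $\theta=\theta(\Omega)$.
\item[(G2)] For every $x_0\in\bar\Omega$ there is a vertex $F_{I_0}$ such that $\ell_j(x_0)\ge c/\sigma$ for all $j\notin I_0$.
\end{itemize}
For (G1), fix a ball in the relative interior of $F_I$, in the original units, and contract toward it. For (G2), note that by compactness any facets that all pass sufficiently close to one point of $\bar\Omega$ have a common point, and hence a common vertex. We use $\xi_i=\ell_i$, $i\in I_0$, as affine coordinates. By (G2), a point at bounded distance from $x_0$ whose coordinates lie in $\{0\}\cup[1,\infty)$ belongs to the core $K_{\{i\colon\xi_i=0\}}$.

Given $y\in\R^d$ and a non-empty face $F_I$, let $x_0$ be the point of $F_I$ nearest to $y$, and choose $I_0\supset I$ as in (G2). Then $x_0-y=\sum_{i\in I_0}s_in_i$, where $s_i\ge0$ and $s_i\ell_i(x_0)=0$ for $i\notin I$. Consequently,
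\begin{equation}\label{eq:tilt}
 g_a(y)=g_{x_0}(y)\exp\Big(-\tfrac12|x_a-x_0|^2-\sum_{i\in I_0\setminus I}s_i\ell_i(x_a)\Big),\qquad x_a\in F_I .
\end{equation}
We write $Z_I$ and $M_I$ for $Z_Q$ and $M_Q$ with $Q=P\cap F_I$. Our first task is to continue $M_I$ to a strip whose width does not depend on $y$ or $L$.

\begin{lemma}\label{lem:conc}
We have $Z_I(y)\ge c\,g_{x_0}(y)$. Moreover, there are $r,C_0>0$ such that $Z_I\ne0$ and $\dist(M_I,F_I)\le C_0$ on $S_r$.
\end{lemma}
\begin{proof}
Let $i$ range over $I_0\setminus I$, and put $\xi_i^0=\ell_i(x_0)$ and $\nu_i=\max\{1,Le^{-s_i}/(1+s_i)\}$. By Lemma~\ref{lem:strip}, it suffices to prove that
\begin{equation}\label{eq:two}
 \sum_{x_a\in F_I}(1+|x_a-x_0|)\,g_a(y)\le Cg_{x_0}(y)\prod_i\nu_i,\qquad Z_I(y)\ge c\,g_{x_0}(y)\prod_i\nu_i .
\end{equation}
The nodes of $F_I$ are covered by cells in which each coordinate $\xi_i$ either vanishes or lies in an interval $[1+k/L,1+(k+1)/L)$, $k\ge0$. Each cell contains at most $C$ nodes. In addition, $(1+|x-x_0|)e^{-|x-x_0|^2/2}\le C\prod_ie^{-|\ell_i(x)-\xi_i^0|}$. By \eqref{eq:tilt}, the first sum in \eqref{eq:two} is therefore at most
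\[
 Cg_{x_0}(y)\prod_i\Big(1+e^{-s_i}\sum_{k\ge0}e^{-|1+k/L-\xi_i^0|-s_ik/L}\Big).
\]
If $s_i=0$, the inner sum is at most $CL$. If $s_i>0$, then $\xi_i^0=0$ and it is at most $1+L/(1+s_i)$. This proves the upper bound.

For the lower bound, consider the box in $F_I$ defined by
\[
 \xi_i=0\quad\text{if }\nu_i=1,\qquad\qquad0\le\xi_i-\xi_i^0-1\le\frac1{1+s_i}\quad\text{if }\nu_i>1 .
\]
In the first case $s_i>0$, so that $\xi_i^0=0$. In the second case $s_i\le\log L$. Hence the box is at bounded distance from $x_0$, lies in a core of the same dimension, and has sides much longer than $1/L$. It contains at least $c\prod_{\nu_i>1}L/(1+s_i)$ nodes. By \eqref{eq:tilt}, each of them contributes at least $c\,g_{x_0}(y)\prod_{\nu_i>1}e^{-s_i}$ to $Z_I(y)$.
\end{proof}

From now on $x_0$, $I_0$ and $s_i$ refer to the face $\bar\Omega$ itself. We write $x=M(y)$ and $\rho=|y-x_0|=\dist(y,\Omega)$, so that $\rho\le\sum_is_i\le C\rho$. Put $\omega_a(y)=e^{2\kappa|y-x_a|}g_a(y)$. A node off $F_i$ has $\ell_i(x_a)\ge1$, and $|y-x_a|\le\rho+|x_a-x_0|$. Thus \eqref{eq:tilt} and Lemma~\ref{lem:conc} give, for $i\in I_0$,
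\begin{equation}\label{eq:weights}
 \sum_a\frac{\omega_a}{Z}\lesssim e^{2\kappa\rho},\qquad
 \sum_{x_a\notin F_i}\frac{\omega_a}{Z}\lesssim e^{2\kappa\rho-s_i},\qquad
 \ell_i(x)=\sum_aw_a(x)\ell_i(x_a)\lesssim e^{-s_i}.
\end{equation}
In particular, $\dist(x,\partial\Omega)\lesssim e^{-\rho/d}$, and therefore
\begin{equation}\label{eq:dist}
 e^{4\kappa\rho}\lesssim\dist(x,\partial\Omega)^{-1/(2p)} .
\end{equation}
The right-hand side belongs to $L^p(\Omega)$. The next lemma converts derivatives in $y$ into derivatives in $x$.

\begin{lemma}\label{lem:grad}
For every $\varphi\in C^1(\Omega)$,
\[
 |\nabla\varphi(x)|\lesssim e^{\kappa\rho}\max_{i\in I_0}\,e^{s_i}\,|\partial_{n_i}(\varphi\circ M)(y)| .
\]
\end{lemma}
\begin{proof}
Write $\nabla\varphi(x)=\sum_{j\in I_0}b_jn_j$. By \eqref{eq:w}, $\partial_{n_i}(\varphi\circ M)=\sum_jJ_{ij}b_j$, where
\[
 J_{ij}=\sum_aw_a(x)\,\ell_i(x_a)\big(\ell_j(x_a)-\ell_j(x)\big).
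\]
By \eqref{eq:weights}, $|e^{s_i}J_{ij}|\lesssim1$. In view of Cramer's rule, it suffices to show that $\det(e^{s_i}J_{ij})\gtrsim e^{-\kappa\rho}$.

Label $I_0=\{1,\dots,d\}$. Let $\bar\xi_i=0$ if $s_i>0$, and $\bar\xi_i=\ell_i(x_0)+1$ otherwise. The points with coordinates $\bar\xi,\bar\xi+e_1,\dots,\bar\xi+e_d$ lie in cores. Choose nodes $x_{a_0},\dots,x_{a_d}$ within distance $1/L$ of them, each in the same core as its point. If $s_i>0$, then $\ell_i(x_{a_k})=0$ for $k\ne i$, and $\ell_i(x_{a_i})\le1+1/L$. By \eqref{eq:tilt}, $w_{a_0}\gtrsim1$ and $w_{a_k}\gtrsim e^{-(1+1/L)s_k}$ for $k\ge1$. The vectors $(1,\xi(x_{a_k}))\in\R^{d+1}$ have determinant at least $1/2$ in modulus. Discarding positive semidefinite terms, we obtain
\[
 \det(J_{ij})=\det\sum_aw_a\,(1,\xi(x_a))\otimes(1,\xi(x_a))\ge\frac14\prod_{k=0}^dw_{a_k}\gtrsim e^{-(1+1/L)\sum_is_i}.
\]
Since $\sum_is_i/L\le\kappa\rho$ for large $L$, the lemma follows.
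\end{proof}

We note that $\partial_{n_i}(g_a/Z)=(\ell_i(x_a)-\ell_i(x))w_a$, which is $\lesssim e^{-s_i}$ in modulus. Hence $X\subset W^{1,p}(\Omega)$, by Lemma~\ref{lem:grad} and \eqref{eq:dist}. Also $0\le w_a\le\ell_i$ if $x_a\notin F_i$. Consequently, if $\Gamma$ is a union of facets, possibly empty, every function in
\[
 X_\Gamma=\operatorname{span}\{w_a\colon x_a\notin\Gamma\}
\]
has zero trace on $\Gamma$.

We now approximate holomorphic functions. The function $Z\,u(M)$ is split into one piece for each face, and each piece is approximated with the nodes in the core of that face.

\begin{proposition}\label{prop:hol}
In the original units, let $\mathcal U=\{\zeta\in\C^d\colon\dist(\zeta,\Omega)\le C_0\sigma\}$. Let $u$ be holomorphic near $\mathcal U$, real at real points and zero on $\Gamma$, and put $A=\sup_{\mathcal U}(|u|+|\nabla u|)$. Then there is $v\in X_\Gamma$ such that
\[
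 \|u-v\|_{W^{1,p}(\Omega)}\le h^{-C}e^{-cL}A .
\]
\end{proposition}
\begin{proof}
Changes of scale cost only powers of $h$, so we work in scaled units. Let $f_I=Z_I\,u(M_I)$, with $f_I=0$ if $F_I$ is empty. By Lemma~\ref{lem:conc}, these functions are holomorphic near $S_r$. Define
\[
 G_I=\sum_{I'\supset I}(-1)^{|I'\setminus I|}f_{I'},\qquad\text{so that}\qquad Z\,u(M)=f_\emptyset=\sum_IG_I .
\]
Fix $i\notin I$, pair each $I'\not\ni i$ with $I'\cup\{i\}$, and apply \eqref{eq:diff} on the convex set $\mathcal U$. This gives
\begin{equation}\label{eq:G}
 |G_I(z)|\lesssim A\sum_{x_a\in F_I\setminus F_i}g_a(y),\qquad z\in S_r,\ i\notin I .
\end{equation}

We have $G_I=0$ if $F_I$ is empty. We also have $G_I=0$ if $F_I\subset F_j\subset\Gamma$ for some $j$. Indeed, $u$ then vanishes on $\mathcal U\cap\{\ell_j=0\}$ by the identity theorem, and $M_{I'}$ takes values in this set for $I'\supset I$. If $F_I$ is a vertex, $G_I$ is a multiple of the Gaussian centered there. In all these cases we put $V_I=G_I$.

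In the remaining cases, write $z=z'+z''$, where $z'$ lies in the complexified affine hull of $F_I$ and $z''$ is normal to it. For nodes in $F_I$ we have $g_a(z)=e^{-(z'')^2/2}g_a(z')$. It follows that
\begin{equation}\label{eq:factor}
 G_I(z)=e^{-(z'')^2/2}G_I(z').
\end{equation}
Let $d_I=\dist(\cdot,K_I)$, so that $d_I(y)^2=|y''|^2+d_I(y')^2$. By (G1) and \eqref{eq:G}, $|G_I(z')|\lesssim Ae^{-d_I(y')^2/2+\mu d_I(y')}$. We apply Theorem~\ref{thm:gauss} in the affine hull of $F_I$ and use \eqref{eq:factor}. We obtain $V_I\in\operatorname{span}\{g_a\colon x_a\in K_I\}$ such that $R_I=G_I-V_I$ satisfies
\[
 |R_I(z)|\lesssim e^{-cL}e^{\kappa d_I(y)}\big(Ae^{-d_I(y)^2/2}+|G_I(z)|\big)\qquad\text{on }S_{r/2}.
\]
Some node $x_a\in K_I$ has $d_I(y)\le|y-x_a|\le d_I(y)+1/L$. This node lies on no $F_i$ with $i\notin I$, and $e^{\kappa d_I-d_I^2/2}\le C\omega_a$ because $1/L\le\kappa$. Furthermore, $d_I(y)\le|y-x_b|+\mu$ for all $x_b\in F_I$. Together with \eqref{eq:G}, this yields
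\begin{equation}\label{eq:R}
 |R_I(z)|\lesssim Ae^{-cL}\sum_{x_a\notin F_i}\omega_a(y),\qquad z\in S_{r/2},\ i\notin I .
\end{equation}
Each $\omega_a$ varies by a bounded factor over distances $1/(1+\rho+\diam\Omega)$. By Cauchy's estimate, $|\nabla R_I(y)|$ therefore obeys \eqref{eq:R} with an additional factor $1+\rho$.

Let $v\circ M=\sum_IV_I/Z$. Then $v\in X_\Gamma$ and $(u-v)\circ M=\sum_IR_I/Z$. By \eqref{eq:R} and \eqref{eq:weights},
\[
 |R_I|/Z\lesssim Ae^{-cL}e^{2\kappa\rho}.
\]
To estimate the derivatives, let $i\in I_0$ and note that $\partial_{n_i}Z=(\ell_i(x)-\ell_i(y))Z$. If $i\in I$, then $R_I$ factors as in \eqref{eq:factor}, so that $\partial_{n_i}R_I=-\ell_i(y)R_I$ and
\[
 \partial_{n_i}(R_I/Z)=-\ell_i(x)\,R_I/Z .
\]
If $i\notin I$, we use \eqref{eq:R} for this value of $i$, together with
\[
 |\partial_{n_i}(R_I/Z)|\le\big(|\nabla R_I|+|x-y|\,|R_I|\big)/Z,\qquad|x-y|\lesssim1+\rho .
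\]
In both cases \eqref{eq:weights} gives $|\partial_{n_i}(R_I/Z)|\lesssim Ae^{-cL}e^{3\kappa\rho-s_i}$. Lemma~\ref{lem:grad} and \eqref{eq:dist} now show that
\[
 |(u-v)(x)|+|\nabla(u-v)(x)|\lesssim Ae^{-cL}\dist(x,\partial\Omega)^{-1/(2p)} ,
\]
and the proposition follows by integration.
\end{proof}

To pass to Sobolev functions we need a smoothing operator that respects the boundary condition. The next lemma and its proof are in the original units.

\begin{lemma}\label{lem:smooth}
Let $m\ge2$, $0<\delta\le1$, and let $u\in W^{m,p}(\Omega)$ vanish on $\Gamma$. There is an entire function $u_\delta$, real on $\R^d$ and zero on $\Gamma$, such that
\begin{align*}
 \|u-u_\delta\|_{W^{k,p}(\Omega)}&\le C_m\,\delta^{m-k}\|u\|_{W^{m,p}(\Omega)},&&k=0,1,\\
 |u_\delta(z)|+|\nabla u_\delta(z)|&\le C_m\,\delta^{-d-1}e^{C_1|\eta|/\delta}\|u\|_{W^{m,p}(\Omega)},&&\dist(z,\Omega)\le1 .
\end{align*}
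Here $C_1$ depends only on $\Omega$, and $C_m$ depends also on $m$ and $p$.
\end{lemma}
\begin{proof}
The open sets $\{\ell_j>0\text{ for all }j\notin I_0\}$, one for each vertex $F_{I_0}$, cover $\bar\Omega$. By a partition of unity we may assume that $u$ vanishes outside a compact subset of one of them. Let $q=\prod_{j\notin I_0}\ell_j$. In the coordinates $\xi_1,\dots,\xi_d$ of this vertex, $\tilde u=u/q$ extends by zero to a $W^{m,p}$ function on the positive orthant. Extend it to $\R^d$ by higher-order reflection in each variable. The extension vanishes on the whole hyperplane $\xi_i=0$ whenever $F_i\subset\Gamma$.

With $\psi$ the one-dimensional kernel of \eqref{eq:psi}, let $T_i$ act on the variable $\xi_i$ by
\[
 T_if=\psi_\delta*f\quad\text{if }F_i\not\subset\Gamma,\qquad\quad
 T_if=\psi_\delta*f-(\psi_\delta*f)(0)\,\frac{\psi(\cdot/\delta)}{\psi(0)}\quad\text{if }F_i\subset\Gamma .
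\]
By H\"older's inequality, $T_i$ and $\delta\partial_iT_i$ are bounded on $L^p$, uniformly in $\delta$. If $f(0)=0$ and $j\ge1$, then \eqref{eq:psi} and the one-dimensional trace inequality give
\[
 |(\psi_\delta*f)(0)|=|(\psi_\delta*f-f)(0)|\le C\delta^{j-1/p}\|f^{(j)}\|_{L^p}.
\]
Hence $\|\partial_i^k(f-T_if)\|_{L^p}\le C\delta^{j-k}\|\partial_i^jf\|_{L^p}$ for $k=0,1$, provided that $f$ vanishes on $\xi_i=0$ when $F_i\subset\Gamma$.

Set $u_\delta=q\,T_1\cdots T_d\tilde u$. This function is entire and vanishes on $\Gamma$. We have
\[
 \tilde u-T_1\cdots T_d\tilde u=\sum_iT_1\cdots T_{i-1}(\tilde u-T_i\tilde u).
\]
The $i$th term is $O(\delta^m)$ in $L^p$, and its derivative $\partial_l$ is $O(\delta^{m-1})$. For $l<i$ this follows from the bound on $\partial_lT_l$, and for $l=i$ from the estimate above with $k=1$. For $l>i$ we apply that estimate to $f=\partial_l\tilde u$ with $j=m-1$. Finally, the bound at complex points follows from H\"older's inequality and the growth of $\psi$ and $\psi'$.
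\end{proof}

We come to the main result.

\begin{theorem}[Error bound up to the boundary]\label{thm:bdry}
Let $\Omega$ be a simple convex polytope, $\Gamma$ a union of facets, and $1\le p<\infty$. There are $c,C,\gamma_0>0$, depending only on $\Omega$, $\tau$ and $p$, with the following property. Let $h\le\gamma\le\gamma_0$, and let $P$ be adapted to $\Omega$. Then, for every $m\ge2$ and every $u\in W^{m,p}(\Omega)$ vanishing on $\Gamma$, there is $v\in X_\Gamma$ such that
\[
 \|u-v\|_{W^{k,p}(\Omega)}\le C_m\big(h^{m-k}+h^{-C}e^{-c/\sqrt\gamma}\big)\|u\|_{W^{m,p}(\Omega)},\qquad k=0,1,
\]
where $C_m$ depends in addition on $m$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:smooth} with $\delta=h/\eps$. Since $\sigma/\delta=\eps L$, the function $u_\delta$ satisfies the hypotheses of Proposition~\ref{prop:hol} with
\[
 A\le C_mh^{-d-1}e^{C_0C_1\eps L}\|u\|_{W^{m,p}(\Omega)}.
\]
Choose $\eps\le1$ so that $C_0C_1\eps$ is at most half the constant $c$ of that proposition. Then decrease $\gamma_0$ so that $\delta\le1$ and $C_0\sigma\le1$. The triangle inequality completes the proof.
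\end{proof}

\begin{corollary}\label{cor:galerkin}
Let $\Omega$, $\Gamma$ and $P$ be as in Theorem~\ref{thm:bdry}, with $p=2$. Let $u$ solve a variational problem given by a bounded, coercive bilinear form on $\{v\in H^1(\Omega)\colon v|_\Gamma=0\}$, and let $u_X$ be its Galerkin approximation in $X_\Gamma$.
\begin{itemize}
\item[i)] If $u\in H^m(\Omega)$, $m\ge2$, and $\gamma^{-1/2}\ge C'm\log(1/h)$, with $C'=C'(\Omega,\tau)$, then $\|u-u_X\|_{H^1(\Omega)}=O(h^{m-1})$.
\item[ii)] If $u$ is real-analytic on $\bar\Omega$ and $\gamma=h$, then $\|u-u_X\|_{H^1(\Omega)}=O(e^{-c/\sqrt h})$.
\end{itemize}
\end{corollary}
\begin{proof}
By C\'ea's lemma it suffices to bound the best approximation. Part i) follows from Theorem~\ref{thm:bdry}. In part ii), $u$ is holomorphic near $\mathcal U$ for small $h$, and Proposition~\ref{prop:hol} applies.
\end{proof}

The single choice $\gamma=\log^{-3}(1/h)$ thus gives the optimal rate for every $m$ at once.

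\section{Lower Bounds}\label{sec:lower}

In this section $\Omega=(0,1)$ and $u(x)=x^2$. We first show that the exponent $\gamma^{-1/2}$ cannot be improved. The obstruction lies in the complex poles of $M$ that are created by variations in the density of the nodes.

\begin{theorem}\label{thm:lower}
There are absolute constants $C,\gamma_1>0$ with the following property. If $h=2/N$, $N\in\mathbb N$, and $h\le\gamma\le\gamma_1$, then there is an adapted point set, with $\tau=5$, such that
\[
 \|(u-v)'\|_{L^1(0,1)}\ge h\,e^{-C/\sqrt\gamma}\qquad\text{for all }v\in X .
\]
\end{theorem}
\begin{proof}
In scaled units $\Omega=(0,N/\nu)$, with $\nu=2L$. Let $\Phi(k)=\frac34k+\frac\nu4\sin(k/\nu)$. Let $P$ consist of the two endpoints and of those points $k/\nu\in[1,N/\nu-1]$, $k\in\mathbb N$, for which $\lfloor\Phi(k)\rfloor>\lfloor\Phi(k-1)\rfloor$. As $\frac12\le\Phi'\le1$, at least one of any two consecutive lattice points in this interval is selected. Hence $P$ is adapted.

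The number of nodes in a subinterval of $[1,N/\nu-1]$ is the integral of $\nu(\frac34+\frac14\cos t)$ over it, up to $O(1)$. Integrating by parts, we find for $|\eta|\le4$ and $T\le y\le N/\nu-T$ that
\[
 \Big|\frac{Z(z)}\nu-\sqrt{2\pi}\Big(\frac34+\frac{\cos z}{4\sqrt e}\Big)\Big|\le\frac C\nu+Ce^{-T}.
\]
The comparison function has simple zeros at $(2j+1)\pi+i\eta_0$, where $\cosh\eta_0=3\sqrt e$ and $2<\eta_0<5/2$. Fix $T$ large and $\gamma_1$ small. By Rouch\'e's theorem and Cauchy's estimate, $Z$ has at least $c/\sigma$ simple zeros $z_j$ with $|Z'(z_j)|\ge c\nu$. The unit discs about them are disjoint and lie in $S_4$.

Let $\mathcal E=M^2-V/Z$ with $V\in\operatorname{span}\{g_a\}$, and put $W=Z^3\mathcal E'$. Since $M=z+Z'/Z$, we have $\mathcal E=(z-z_j)^{-2}+O(|z-z_j|^{-1})$ near $z_j$. Therefore
\[
 W(z_j)=-2Z'(z_j)^3,
\]
whatever $V$ may be. On the other hand, the nodes lie in $\nu^{-1}\mathbb Z$, so that $W(z)$ is $e^{-3z^2/2}$ times a polynomial in $e^{z/\nu}$. In particular, $|W(y\pm2\pi i\nu)|=e^{6\pi^2\nu^2}|W(y)|$. The three-lines theorem for $L^1$ norms gives
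\[
 \|W(\cdot+i\eta)\|_{L^1(\R)}\le e^{3\pi\nu|\eta|}\|W\|_{L^1(\R)},\qquad|\eta|\le2\pi\nu .
\]
By the sub-mean value inequality on the discs, and since $Z\le C\nu$ on $\R$,
\[
 \frac{c\nu^3}\sigma\le\sum_j|W(z_j)|\le Ce^{12\pi\nu}\|W\|_{L^1(\R)}\le Ce^{12\pi\nu}\nu^3\|\mathcal E'\|_{L^1(\R)}.
\]
In the original units, the total variation of $u-v$ equals $\sigma^2\|\mathcal E'\|_{L^1(\R)}$ for a suitable $V$. It is therefore at least $c\sigma e^{-12\pi\nu}$, which proves the theorem.
\end{proof}

Thus, on general adapted point sets, any algebraic rate better than $h$ requires $\gamma^{-1/2}\ge c\log(1/h)$. We next show that, with a gap of the size of the spacing, widening the shape functions cannot give all orders.

\begin{proposition}\label{prop:gap}
Let $h=1/(N+\frac12)$ and $P=\{0\}\cup\{(a+\frac12)h\colon1\le a\le N\}$. There is an absolute constant $c>0$ such that, for large $N$ and every $\gamma\in(0,1]$,
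\[
 \|u-v\|_{L^\infty(0,1)}\ge ch^{14}\qquad\text{for all }v\in X .
\]
\end{proposition}
\begin{proof}
We use the original units and the variable $q=e^{\beta hy}>0$. Then $w_0=1/\Pi$ and $w_a=m_aq^{2a+1}/\Pi$, where
\[
 m_a=e^{-\gamma(a+1/2)^2},\qquad\Pi(q)=1+\sum_{a=1}^Nm_aq^{2a+1},\qquad x=\frac h2\,\frac{q\Pi'}{\Pi}.
\]
Hence $\Pi\,(u-v)=\frac14h^2f-\Pi_v$, where $f=(q\Pi')^2/\Pi$, and $\Pi_v$ is a polynomial of degree at most $n=2N+1$ with no term in $q^6$.

For complex $|q|\le1/2$ we have $|\Pi-1|\le1/6$, so $f$ is holomorphic and uniformly bounded there. Its Taylor polynomial $f_n$ of degree $n$ satisfies $|f-f_n|\le C2^{-n}$ on $[0,1/4]$. The coefficient of $q^6$ in $\frac14h^2f_n-\Pi_v$ is $\frac94h^2m_1^2\ge ch^2$. Six applications of Markov's inequality on $[0,1/4]$ give
\[
 ch^2\le Cn^{12}\big(\|u-v\|_{L^\infty(0,1)}+h^22^{-n}\big).
\]
Since $n=2/h$, the assertion follows.
\end{proof}

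\section{Concluding remarks}

The order of the LME scheme is not limited by its order of consistency or by the positivity of its shape functions. It is governed by two ratios: that of the width to the spacing, and that of the boundary gap to the spacing. When both are of order $\log(1/h)$, the LME spaces attain any prescribed Sobolev rate, and they retain the direct imposition of Dirichlet conditions.

These results concern best approximation, and Galerkin solutions computed exactly. We have not bounded the coefficients of the approximants. Conditioning must be expected to deteriorate as $\gamma\to0$, as it does for Gaussian interpolation, and the effects of quadrature and truncation remain to be analyzed. Polytopes with non-simple vertices are covered by Theorem~\ref{thm:int}, with exterior nodes, but not by Theorem~\ref{thm:bdry}.

\end{document}
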